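\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}

\title{An improved lower bound in Grimm's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $g(n)$ be the largest integer $k$ for which there are distinct primes $p_1,\ldots,p_k$ with $p_i \mid n+i$. In 1975, Ramachandra, Shorey and Tijdeman showed that $g(n) \gg (\log n/\log\log n)^3$. We prove that
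\begin{align*}
g(n) \geq (\log n)^{15/4-o(1)},
\end{align*}
and that the generalized Riemann hypothesis gives the exponent $4$. The main step is a bound for the number of incidences between a set of integers and a family of residue classes to distinct prime moduli. Its proof combines Fourier analysis, the large sieve, and an entropy argument on the two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and results.}

For a positive integer $n$, let $g(n)$ be the largest $k$ such that one can choose distinct primes $p_1,\ldots,p_k$ with
\begin{align*}
p_i \mid n+i \qquad (1 \leq i \leq k).
\end{align*}
Grimm \cite{Grimm} conjectured that $g(n) \geq k$ whenever $n+1,\ldots,n+k$ are all composite. Erd\H{o}s and Selfridge \cite{ES} observed that this would bound the gaps between primes more strongly than the Riemann hypothesis is known to do. Indeed, $g(n) < n^{0.46}$ for large $n$, by work of Laishram and Murty \cite{LM}.

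Progress towards the conjecture is therefore measured by lower bounds for $g(n)$ that hold for all large $n$. Grimm obtained a bound of order $\log n/\log\log n$. Erd\H{o}s and Selfridge raised this to order $\log n$, and Cijsouw and Tijdeman \cite{CT} to order $(\log n/\log\log n)^2$. The best published bound that we know of is the following theorem of Ramachandra, Shorey and Tijdeman \cite{RST}, from 1975.

\begin{theorem}\label{thm:RST}
For all large $n$ we have
\begin{align*}
g(n) \gg \left(\frac{\log n}{\log\log n}\right)^3.
\end{align*}
\end{theorem}

We do not prove Grimm's conjecture. We do, however, go beyond the exponent $3$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. If $n$ is sufficiently large in terms of $\varepsilon$, then
\begin{align*}
g(n) \geq (\log n)^{15/4-\varepsilon}.
\end{align*}
Under the generalized Riemann hypothesis for Dirichlet $L$-functions \textup{(GRH)}, the same holds with $4$ in place of $15/4$.
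\end{theorem}

In particular, Grimm's conjecture is true for every run of at most $(\log n)^{15/4-\varepsilon}$ composite numbers following a large integer $n$. Another consequence is that an interval of this length, starting at $n$, contains at most $\pi(y)$ integers free of prime factors exceeding $y$, for every $y$.

We deduce Theorem \ref{thm:main} from an incidence bound in which $n$ no longer appears.

\begin{theorem}\label{thm:incidence}
Let $k,t$ be positive integers and let $\varepsilon>0$. Let $E \subseteq \{1,\ldots,k\}$ have at most $t$ elements, let $\cP$ be a set of at most $t$ primes, and let $r_p$ be an integer for each $p \in \cP$. Then
\begin{align*}
\#\{(x,p) \in E \times \cP : x \equiv r_p \ (\mathrm{mod}\ p)\} \ll_\varepsilon t k^{4/15+\varepsilon}.
\end{align*}
Under \textup{GRH}, the same holds with $1/4$ in place of $4/15$.
\end{theorem}

\begin{remark}
The closest work to Theorem \ref{thm:incidence} is that of Chen and Korsky \cite{CK}. They treat sets $E$ containing a complete progression from each residue class, and their estimate corresponds to the exponent $1/4$. In Grimm's problem $E$ may meet each class in a sparse set. An exponent below $1/4$ in Theorem \ref{thm:incidence} would improve the exponent $4/3$ in \cite[Theorem 1.2]{CK}. These questions are related to the arithmetic Kakeya conjecture; see Green and Ruzsa \cite{GR}.
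\end{remark}

\subsection{Notation.} The letters $p,q,\ell$ are reserved for primes. We put $\T = \mathbb{R}/\Z$ and $e(\theta) = e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. For a finitely supported function $w$ on $\Z$, we set $\widehat{w}(\theta) = \sum_u w(u)e(u\theta)$. A bar denotes a multiplicative inverse; in a fraction $\overline{a}/b$ the inverse is taken modulo $b$. We write $\Ent(\xi)$ and $\Ent(\xi \mid \xi')$ for Shannon entropy and conditional entropy, with natural logarithms.

In the proof of Theorem \ref{thm:incidence} we fix $0<\eta<1/100$ and take $k$ large in terms of $\eta$. Implied constants may depend on $\eta$. The notation $A \lesssim B$ means that $A \ll k^{C\eta}B$ for an absolute constant $C$.

\subsection{Outline of the proof and structure of the paper.} Section \ref{sec:reduction} begins with the passage from Theorem \ref{thm:incidence} to Theorem \ref{thm:main}. This step follows the approach of \cite{RST}, which uses Hall's theorem, Erd\H{o}s's device of setting aside the term most divisible by each prime, and linear forms in logarithms. We then reduce Theorem \ref{thm:incidence} to two propositions. Both involve a quantity $Y$ that measures how many of the residue classes a typical class meets inside $[1,k]$.

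Section \ref{sec:preliminaries} contains two Fourier estimates and two inequalities for entropy.

In Section \ref{sec:triples} we prove Proposition \ref{prop:triples}, which says that many incidences force $Y$ to be large. Three points of $E$ in one residue class satisfy a linear relation, and we count such relations with a weight recording the classes through one of the points. This idea comes from Chen and Korsky \cite[Lemma 2.1]{CK}, who use three-term progressions. Sparse sets need not contain progressions, so we allow larger coefficients and gain from averaging over them.

Proposition \ref{prop:intersections} bounds $Y$ from above. In Section \ref{sec:entropy} we encode the residue classes as a finite set $Z \subset \T^2$. Two classes that meet at $x$ produce close pairs of points of $Z$ in the direction $(1,x)$. If there are many intersections, then the number of points of $Z$ in a typical ball grows quadratically with the radius, and eventually exceeds what the spacing of fractions permits. The use of entropy and of invariance under multiplication at many scales is in the spirit of \cite{BLMV}, though we need no result from that paper.

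This argument requires the close pairs to be evenly spread over $Z$. We establish that in Section \ref{sec:characters} with character sums. It is the only place where GRH makes a difference.

\section{Reduction to key propositions}\label{sec:reduction}

We use the following special case of a theorem of Matveev \cite{Mat}.

\begin{lemma}\label{lem:matveev}
For $i=1,2,3$, let $\alpha_i$ be a positive rational number with numerator and denominator at most $A_i$, and let $b_i$ be an integer with $|b_i| \leq B$, where $A_i,B \geq 3$. If $\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3} \neq 1$, then
\begin{align*}
\log\big|\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}-1\big| \geq -C(\log A_1)(\log A_2)(\log A_3)(\log B)
\end{align*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:incidence}]
Let $\gamma = 4/15$, or $\gamma=1/4$ under GRH. We may suppose $\varepsilon<1$. Put $k = \lceil(\log n)^{1/\gamma-\varepsilon}\rceil$, and suppose that $g(n)<k$.

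By Hall's theorem \cite{Hall}, there is a set $E \subseteq \{1,\ldots,k\}$ such that the set $\cP$ of primes dividing $\prod_{x \in E}(n+x)$ has $|\cP|<|E|$. Take $E$ minimal, and put $t=|E|$. Each $p \in \cP$ divides at least two of the numbers $n+x$ with $x \in E$, since otherwise we could delete its only multiple and obtain a smaller such set. Hence $p<k$.

For each $p \in \cP$, choose $x_p \in E$ for which the valuation $v_p(n+x_p)$ is largest. For $x \in E$ write
\begin{align*}
n+x = a_xb_x, \qquad b_x = \prod_{\substack{p \in \cP \\ x_p=x}} p^{v_p(n+x)}.
\end{align*}
If $x \neq x_p$, then $p^{v_p(n+x)}$ divides $x-x_p$. Thus $a_x \leq k^{\omega(n+x)}$, where $\omega$ counts distinct prime factors. Since $|\cP|<t$, some $b_x$ equals $1$. It follows that $n<k^t$, and so $t \geq 4$.

Theorem \ref{thm:incidence}, with $r_p=-n$, gives
\begin{align*}
\sum_{x \in E}\omega(n+x) \leq tM, \qquad M \ll_\varepsilon k^{\gamma+\varepsilon/20}.
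\end{align*}
At most $t/4$ elements of $E$ have $\omega(n+x)>4M$, and fewer than $t/2$ have $\omega(b_x) \geq 2$. We can therefore find distinct $x,y \in E$ with
\begin{align*}
n+x = a_xp^u, \qquad n+y = a_yq^v,
\end{align*}
where $a_x,a_y \leq k^{4M}$, the primes $p,q$ are less than $k$, and $0 \leq u,v \leq 2\log n$. Then
\begin{align*}
0<\left|\frac{a_x}{a_y}p^uq^{-v}-1\right|<\frac{k}{n},
\end{align*}
and Lemma \ref{lem:matveev} yields $\log n \ll M(\log k)^3\log\log n$. This is impossible for large $n$, because $(1/\gamma-\varepsilon)(\gamma+\varepsilon/20) \leq 1-\varepsilon/20$.
\end{proof}

We now describe the setting of the key propositions. It remains in force in Sections \ref{sec:preliminaries}--\ref{sec:characters}. Let $P$ and $t$ be integers with
\begin{align}\label{eq:range}
k^{1/2} \leq t \leq P \leq k,
\end{align}
and put $H=k/P$. Let $\cP$ be a set of at most $t$ primes in $(P,2P]$, each with a residue $r_p$. Define
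\begin{align*}
f(u) = \#\{p \in \cP : u \equiv r_p \ (\mathrm{mod}\ p)\} \qquad (1 \leq u \leq k),
\end{align*}
and put $f(u)=0$ for all other integers $u$. For $D=1,2,4,\ldots$ let
\begin{align*}
X_D = \{u : D \leq f(u)<2D\}.
\end{align*}
We call $D$ \emph{heavy} if $D|X_D| \geq k^\eta t$, and set
\begin{align*}
Y = \frac{1}{t}\max_{D \text{ heavy}} D^2|X_D|,
\end{align*}
with $Y=0$ if no $D$ is heavy. The restriction to heavy $D$ discards degenerate intersections, such as those that occur when all the classes pass through one point.

The first proposition bounds $Y$ from below.

\begin{proposition}\label{prop:triples}
Suppose that $E$ is contained in one of the sets $X_D$, that $|E| \leq t$, and that $\sum_{x \in E}f(x) = mt$ with $m \geq k^{1/4}$. Then $Y \geq m^2/4$, and
\begin{align*}
m^5 \lesssim H^2(tY)^{1/2}+km.
\end{align*}
\end{proposition}

The second bounds it from above.

\begin{proposition}\label{prop:intersections}
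We have $Y \lesssim k^{8/15}$ or $tY^7 \lesssim P^7$. Under \textup{GRH}, we have $Y \lesssim k^{1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:incidence} assuming Propositions \ref{prop:triples} and \ref{prop:intersections}]
There are at most $kt$ incidences, so we may assume $k$ is large. The primes $p>k$ contribute at most $t$. At the cost of a factor $O((\log k)^2)$, we may assume that $\cP \subseteq (P,2P]$ for a power of two $P \leq k$, and that $E \subseteq X_D$ for some $D$. Write the number of incidences as $mt$.

If $t>P$, we replace $t$ by $P$ and, if $|E|>P$, retain only $P$ elements of $E$ with the largest values of $f$. This does not decrease $m$, and $|\cP| \leq P$. So we may assume $t \leq P$. We may also assume $m \geq k^{1/4+\eta}$.

Let $E_p$ be the set of $x \in E$ with $x \equiv r_p \pmod p$. A nonzero difference of two elements of $E$ has $O(\log k)$ prime factors, so Cauchy--Schwarz gives
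\begin{align*}
m^2t \leq \sum_{p \in \cP}|E_p|^2 \ll t^2\log k.
\end{align*}
Hence $t \geq k^{1/2}$, and \eqref{eq:range} holds.

Since $m^2 \leq 4Y$, Proposition \ref{prop:intersections} gives $m \lesssim k^{1/4}$ under GRH. Unconditionally, it gives $m \lesssim k^{4/15}$ unless $tY^7 \lesssim P^7$. In that remaining case
\begin{align*}
(tY)^2 = tY^7 \cdot t \cdot Y^{-5} \lesssim P^8m^{-10},
\end{align*}
and Proposition \ref{prop:triples} shows that
\begin{align*}
m^5 \lesssim H^2P^2m^{-5/2}+km = k^2m^{-5/2}+km.
\end{align*}
Again $m \lesssim k^{4/15}$. We finish by taking $\eta$ small in terms of $\varepsilon$.
\end{proof}

\section{Preliminaries}\label{sec:preliminaries}

For a positive integer $Q$, let
\begin{align*}
K_Q(\theta) = \sum_{|j|<Q}\left(1-\frac{|j|}{Q}\right)e(j\theta)
\end{align*}
be the Fej\'er kernel. It is nonnegative, and $K_Q(\theta) \gg Q$ when $\|\theta\| \leq 1/(2Q)$.

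\begin{lemma}\label{lem:fourier}
For every $\theta \in \T$ we have
\begin{align*}
|\widehat{f}(\theta)| \ll (P+\cM(\theta))\log k, \qquad \text{where } \cM(\theta) = \sum_{1 \leq j \leq H}K_{4P}(j\theta).
\end{align*}
\end{lemma}
\begin{proof}
The prime $p$ contributes to $\widehat{f}(\theta)$ a geometric sum of size
\begin{align*}
\ll \min\left(H,\frac{1}{2\|p\theta\|}\right) \ll \sum_Q K_Q(p\theta),
\end{align*}
where $Q$ runs over the powers of two in $[1,H]$. For each such $Q$, positivity gives
\begin{align*}
\sum_{p \in \cP}K_Q(p\theta) &\leq 2\sum_{|d|<4P}\left(1-\frac{|d|}{4P}\right)K_Q(d\theta) \\
&= 2\sum_{|j|<Q}\left(1-\frac{|j|}{Q}\right)K_{4P}(j\theta) \leq 8P+4\cM(\theta). \qedhere
\end{align*}
\end{proof}

The next lemma expresses the near independence of the dilates of a periodic function. Estimates of this kind are classical; compare G\'al \cite{Gal}.

\begin{lemma}\label{lem:dilates}
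Let $1 \leq V \leq k$, and let $\phi,\psi : \T \to [0,\infty)$ have Lipschitz constants at most $k^4$. Then
\begin{multline*}
\sum_{0<|a|,|b| \leq V}\int_\T \phi(a\theta)\psi(b\theta)\,d\theta \\
\lesssim V^2\|\phi\|_1\|\psi\|_1+V(\|\phi\|_2+1)(\|\psi\|_2+1).
\end{multline*}
\end{lemma}
\begin{proof}
Put $T\phi(\theta) = \sum_{0<|a| \leq V}\phi(a\theta)$, so that the left side is $\int_\T T\phi \cdot T\psi$. The constant Fourier coefficients contribute at most $4V^2\|\phi\|_1\|\psi\|_1$. By Cauchy--Schwarz, it suffices to show that $\phi_0 = \phi-\|\phi\|_1$ satisfies $\|T\phi_0\|_2 \lesssim V^{1/2}(\|\phi\|_2+1)$.

Let $c_j$ be the Fourier coefficients of $\phi$. Write $\phi_0 = \phi_1+\phi_2$, where $\phi_1$ collects the frequencies $0<|j| \leq k^5$. Parseval's identity for $\phi'$ gives $\|\phi_2\|_2 \leq 1/k$, and so $\|T\phi_2\|_2 \leq 2$. By Cauchy--Schwarz and the divisor bound,
\begin{align*}
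\|T\phi_1\|_2^2 = \sum_{0<|s| \leq k^6}\Big|\sum_{\substack{aj=s \\ |a| \leq V,\ |j| \leq k^5}}c_j\Big|^2 &\lesssim V\sum_j|c_j|^2 = V\|\phi\|_2^2. \qedhere
\end{align*}
\end{proof}

Besides the chain rule, we need two facts about entropy.

\begin{lemma}\label{lem:entropy}
Let $\xi$ be a random variable taking finitely many values $a$, with probabilities $\pi_a>0$, and let $n_a$ be positive reals. Then
\begin{align}
\Ent(\xi) &\geq -\log\sum_a\pi_a^2, \label{eq:collision}\\
\Ent(\xi)+\Ex\log n_\xi &\leq \log\sum_a n_a. \label{eq:gibbs}
\end{align}
\end{lemma}
\begin{proof}
Apply Jensen's inequality to $\Ex\log\pi_\xi$ and to $\Ex\log(n_\xi/\pi_\xi)$.
\end{proof}

\section{Proof of Proposition \ref{prop:triples}}\label{sec:triples}

We estimate one weighted count of linear relations in two ways.

\begin{proof}[Proof of Proposition \ref{prop:triples}]
Let $E \subseteq X_D$. Since $mt \leq 2D|E|$, we have $D \geq m/2$ and $D|X_D| \geq mt/2$. Thus $D$ is heavy and $Y \geq m^2/4$. By \eqref{eq:range}, this also gives $H^2 \leq k \leq 4tY$.

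Let $w$ be the restriction of $f$ to the union of the sets $X_{D'}$ with $D'$ heavy. Then $w \geq m/2$ on $E$. The values $D'$ that are not heavy contribute $\lesssim t \leq P$ to $\sum_u f(u)$. Hence Parseval's identity and Lemma \ref{lem:fourier} give
\begin{align}\label{eq:w bounds}
\|\widehat{w}\|_1 \leq \|\widehat{w}\|_2 \lesssim (tY)^{1/2}, \qquad |\widehat{w}(\theta)| \lesssim P+\cM(\theta).
\end{align}

Let $j$ be an integer in $(m/8,m/4]$. The set $E_p = \{x \in E : x \equiv r_p \ (\mathrm{mod}\ p)\}$ meets at most $j$ classes modulo $jp$. A set of $s$ elements contains at least $s-2$ ordered triples of distinct elements. So, for each $j$, there are at least
\begin{align*}
\sum_{p \in \cP}(|E_p|-2j) \geq \frac{mt}{2}
\end{align*}
tuples $(p,x_1,x_2,x_3)$ in which the $x_i$ are distinct elements of $E_p$ that are congruent modulo $jp$. For such a tuple put
\begin{align*}
c_1 = \frac{x_2-x_3}{jp}, \qquad c_2 = \frac{x_3-x_1}{jp}, \qquad c_3 = \frac{x_1-x_2}{jp}.
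\end{align*}
These integers satisfy $c_1x_1+c_2x_2+c_3x_3=0$ and
\begin{align}\label{eq:coefficients}
c_1+c_2+c_3=0, \qquad 0<|c_i| \leq V \coloneqq \frac{8H}{m}.
\end{align}
In particular $1 \leq V \leq k$. The $c_i$ and $x_i$ determine $jp$. They therefore determine $j$ and $p$, because $j \leq m \leq t \leq P<p$. Summing over $j$, we obtain $\gg m^2t$ distinct tuples $(c_1,c_2,c_3,x_1,x_2,x_3)$. Weight each by $w(x_1)$, and put $\Phi = |\widehat{1_E}|$. Orthogonality gives
\begin{align}\label{eq:triple lower}
m^3t \ll \sum_{\mathbf{c}}\int_\T|\widehat{w}(c_1\theta)|\,\Phi(c_2\theta)\Phi(c_3\theta)\,d\theta,
\end{align}
where $\mathbf{c}$ runs over the solutions of \eqref{eq:coefficients}. Note that any two coordinates determine $\mathbf{c}$.

Let $\Lambda = (Vt)^{1/2}$, and define
\begin{align*}
\Psi = \Phi\min(\Phi,\Lambda), \qquad \Theta = \max(\Phi-\Lambda,0).
\end{align*}
Since $\|\Phi\|_2^2 \leq t$ and $\Theta \leq \Phi^2/\Lambda$, we have
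\begin{align*}
\|\Psi\|_1 \leq t, \quad \|\Psi\|_2 \leq V^{1/2}t, \quad \|\Theta\|_1 \leq (t/V)^{1/2}, \quad \|\Theta\|_2 \leq t^{1/2}.
\end{align*}
The functions $\Psi$, $\Theta$ and $|\widehat{w}|$ have Lipschitz constants $O(k^3)$. For all $\alpha,\beta \in \T$,
\begin{align}\label{eq:split}
\Phi(\alpha)\Phi(\beta) \leq \Psi(\alpha)+\Psi(\beta)+\Theta(\alpha)\Theta(\beta).
\end{align}
Indeed, suppose $\Phi(\beta) \leq \Phi(\alpha)$. If $\Phi(\beta) \leq \Lambda$, then the left side is at most $\Psi(\alpha)$. Otherwise the right side equals $\Phi(\alpha)\Phi(\beta)+\Lambda^2$.

We insert \eqref{eq:split} into \eqref{eq:triple lower}. By Lemma \ref{lem:dilates} and \eqref{eq:w bounds}, the two terms involving $\Psi$ contribute $\lesssim V^2t(tY)^{1/2}$. For the last term we use the pointwise bound in \eqref{eq:w bounds}. Lemma \ref{lem:dilates} gives
\begin{align*}
P\sum_{\mathbf{c}}\int_\T\Theta(c_2\theta)\Theta(c_3\theta)\,d\theta \lesssim PVt.
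\end{align*}
Also, since $2\Theta(\alpha)\Theta(\beta) \leq \Phi(\alpha)^2+\Phi(\beta)^2$,
\begin{align*}
\sum_{\mathbf{c}}\int_\T\cM(c_1\theta)\Theta(c_2\theta)\Theta(c_3\theta)\,d\theta \leq \sum_{0<|a|,|b| \leq V}\int_\T\cM(a\theta)\Phi(b\theta)^2\,d\theta.
\end{align*}
The right side is at most the number of solutions of
\begin{align*}
ajd = b(x-x')
\end{align*}
with $0<|a|,|b| \leq V$, $1 \leq j \leq H$, $|d|<4P$ and $x,x' \in E$. Those with $x=x'$ have $d=0$, and there are $O(V^2Ht)$ of them. By the divisor bound, there are $\lesssim Vt^2$ with $x \neq x'$.

Recalling that $H \ll (tY)^{1/2}$ and $t \leq P$, we conclude that
\begin{align*}
m^3t \lesssim V^2t(tY)^{1/2}+PVt.
\end{align*}
The proposition follows on substituting $V=8H/m$.
\end{proof}

\section{Reduction of Proposition \ref{prop:intersections} to Proposition \ref{prop:equidistribution}}\label{sec:entropy}

We may assume $Y>k^{1/2}$. Fix a heavy $D$ with $D^2|X_D| = tY$. Since $|X_1| \leq k<tY$, we have $D \geq 2$.

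For distinct $p,q \in \cP$ we have $pq>k$, so the classes $r_p \pmod p$ and $r_q \pmod q$ have at most one common point in $[1,k]$. Let $\mathcal{G}$ be the set of ordered pairs $(p,q)$ for which this point exists and lies in $X_D$. Then
\begin{align*}
W \coloneqq |\mathcal{G}| = \sum_{u \in X_D}f(u)(f(u)-1)
\end{align*}
satisfies
\begin{align}\label{eq:W bounds}
\tfrac{1}{2}k^\eta Dt \leq \tfrac{1}{2}tY \leq W \leq t^2.
\end{align}
From now on, $(p,q)$ is a uniformly random element of $\mathcal{G}$, and $x$ is the corresponding common point. We first select an auxiliary prime modulo which $x$ is well spread.

\begin{lemma}\label{lem:auxiliary prime}
There is a prime $\ell \in (k^\eta,2k^\eta]$ such that the residue $b = x \bmod \ell$ satisfies
\begin{align*}
\Ent(b \mid p) \geq \log\ell-\log\log k-O(1).
\end{align*}
\end{lemma}
\begin{proof}
Let $x'$ be a copy of $x$ that is independent of $x$ conditionally on $p$. Let $\deg(p)$ be the number of pairs in $\mathcal{G}$ with first entry $p$. Given $p$, each value of $x$ has probability at most $2D/\deg(p)$. Hence, by \eqref{eq:W bounds},
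\begin{align*}
\mathbb{P}(x=x') \leq \frac{2Dt}{W} \leq 4k^{-\eta}.
\end{align*}
If $x \neq x'$, then $x-x'$ has at most $1/\eta$ prime factors exceeding $k^\eta$. There are $\gg k^\eta/\log k$ primes in $(k^\eta,2k^\eta]$, so one of them has
\begin{align*}
\mathbb{P}(x \equiv x' \ (\mathrm{mod}\ \ell)) \ll \frac{\log k}{\ell}.
\end{align*}
Now apply \eqref{eq:collision} conditionally on $p$, and average using Jensen's inequality.
\end{proof}

Fix this $\ell$, and note that $\ell<P$. Given a real number $F$ with $\ell \leq F \leq P$, let $\nu$ be a uniformly random element of
\begin{align*}
\mathcal{N}_F = \{1 \leq \nu \leq F : \ell \nmid \nu\},
\end{align*}
independent of $(p,q)$. Then $\nu\overline{q}$ is a reduced residue modulo $p\ell$. To measure its distance from uniformity, we set
\begin{align*}
\Delta_{p,b} = \varphi(p\ell)\sum_{a \bmod p\ell}\mathbb{P}(\nu\overline{q} \equiv a \mid p,b)^2-1, \qquad \Delta(F) = \Ex\,\Delta_{p,b}.
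\end{align*}

\begin{proposition}\label{prop:equidistribution}
We have $\Delta(F) \leq 1/\ell$ for all $F$ with $F_* \leq F \leq P$, in each of the following cases:
\begin{enumerate}
\item $W^7 \geq \ell^{32}P^7t^6$ and $F_* = \ell^4(P^9t^6W^{-7})^{1/8}$;
\item \textup{GRH} holds and $F_* = \ell^5tP/W$.
\end{enumerate}
\end{proposition}

In both cases $F_* \geq \ell^4$, because $W \leq t^2$ and $t \leq P$.

\subsection{Growth across scales}

Throughout this subsection, $F_* \geq \ell^4$ is any number such that $\Delta(F) \leq 1/\ell$ whenever $F_* \leq F \leq P$. Define
\begin{align*}
z(p,h) = \left(\frac{h}{p},\frac{hr_p}{p}\right) \in \T^2, \qquad Z = \{z(p,h) : p \in \cP,\ h \in (\Z/p\Z)^\times\}.
\end{align*}
The point $z(p,h)$ determines $p$ and $h$, and $|Z| \leq 2tP$. Multiplication by $\ell$ permutes $Z$, and we denote the inverse permutation by $\ell^{-1}$. Let $\mu$ be the law of $z(p,h)$, where $p$ is the random prime above and $h$ is uniform in $(\Z/p\Z)^\times$. This measure is invariant under multiplication by $\ell$ and by $-1$.

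We measure distances on $\T^2$ by
\begin{align*}
|(\theta_1,\theta_2)| = \max(k\|\theta_1\|,\|\theta_2\|),
\end{align*}
and for $\delta>0$ we put
\begin{align*}
N(z,\delta) = \#\{y \in Z : |y-z| \leq \delta\}, \qquad \cE(\delta) = \sum_{z \in Z}\mu(z)\log N(z,\delta).
\end{align*}

\begin{lemma}\label{lem:top scale}
We have $\cE(1/4) \leq \log(3tP/k)$.
\end{lemma}
\begin{proof}
Fix $p_1 \in \cP$. Distinct fractions with denominator $p_1$ are more than $1/(4k)$ apart. If $p_2 \in \cP$ and $p_2 \neq p_1$, then the differences $h_1/p_1-h_2/p_2$ are distinct nonzero multiples of $1/(p_1p_2)$ in $\T$. At most $2P^2/k$ of them lie within $1/(4k)$ of $0$. So the mean of $N(z(p_1,h),1/4)$ over $h$ is at most $1+2tP/k$, and this is at most $3tP/k$ by \eqref{eq:range}. The lemma follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $0<\delta \leq 1/4$, and suppose that $F = \delta P^2/(2k)$ is at least $F_*$. Then
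\begin{align}
\cE(\delta) &\geq \log\frac{WF}{tP}-O(1), \label{eq:base}\\
\cE(\delta) &\geq \cE\left(\frac{\delta}{2\ell}\right)+2\log\ell-\log\log k-O(1). \label{eq:step}
\end{align}
\end{lemma}
\begin{proof}
We have $F \leq P$, so $\Delta(F) \leq 1/\ell$. With $\nu$ uniform in $\mathcal{N}_F$, consider the random points
\begin{align*}
z = z(p,-\nu\overline{q}), \qquad z' = z(q,\nu\overline{p}).
\end{align*}
For coprime positive integers $u,v$ we have the reciprocity formula
\begin{align}\label{eq:reciprocity}
\frac{\overline{u}}{v}+\frac{\overline{v}}{u} \equiv \frac{1}{uv} \pmod 1.
\end{align}
Since $x \equiv r_p \pmod p$ and $x \equiv r_q \pmod q$, it gives
\begin{align}\label{eq:close pair}
z'-z = \frac{\nu}{pq}(1,x), \qquad |z'-z| \leq \frac{kF}{P^2} = \frac{\delta}{2}.
\end{align}

By Cauchy--Schwarz, the law of $\nu\overline{q}$ modulo $p\ell$, conditional on $(p,b)$, is within $\Delta_{p,b}^{1/2}$ of the uniform law on reduced residues in total variation. Hence the law of $z$ is within $\ell^{-1/2}$ of $\mu$. As $\mathcal{G}$ is symmetric, $z'$ has the same law as $-z$. So the law of $\ell^{-1}z'$ is also within $\ell^{-1/2}$ of $\mu$. Since $0 \leq \log N \ll \log k$ on $Z$, we get
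\begin{align}\label{eq:stationary}
\begin{split}
\Ex\log N(z,\delta) &= \cE(\delta)+O(1), \\
\Ex\log N\left(\ell^{-1}z',\frac{\delta}{2\ell}\right) &= \cE\left(\frac{\delta}{2\ell}\right)+O(1).
\end{split}
\end{align}

The pair $(z,z')$ determines $(p,q,\nu)$, so $\Ent(z,z') = \log(W|\mathcal{N}_F|)$. By \eqref{eq:close pair},
\begin{align*}
\Ex\log N(z,\delta) \geq \Ent(z' \mid z) \geq \log(W|\mathcal{N}_F|)-\log|Z|.
\end{align*}
Together with \eqref{eq:stationary}, this proves \eqref{eq:base}.

We turn to \eqref{eq:step}. On $z$ and $z'$, the permutation $\ell^{-1}$ acts as multiplication by the inverse of $\ell$ modulo $pq$. Thus \eqref{eq:close pair} and \eqref{eq:reciprocity} give
\begin{align}\label{eq:preimage}
\ell^{-1}z'-\ell^{-1}z = \frac{\nu}{\ell pq}(1,x)+\tau, \qquad \text{where } \tau = -\frac{\nu\,\overline{pq}}{\ell}(1,x).
\end{align}
The first term has size at most $\delta/(2\ell)$, and $\tau$ is an $\ell$-torsion point of $\T^2$. For each $\ell$-torsion point $\sigma$, let
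\begin{align*}
A_\sigma(z) = \{y \in Z : |y-\ell^{-1}z-\sigma| \leq \delta/\ell\}.
\end{align*}
Distinct $\ell$-torsion points are at least $1/\ell$ apart, so these sets are disjoint. Multiplication by $\ell$ maps their union injectively into $\{y \in Z : |y-z| \leq \delta\}$. By this and \eqref{eq:preimage},
\begin{align*}
\sum_\sigma|A_\sigma(z)| \leq N(z,\delta), \qquad N\left(\ell^{-1}z',\frac{\delta}{2\ell}\right) \leq |A_\tau(z)|.
\end{align*}
We apply \eqref{eq:gibbs} to $\tau$ conditionally on $z$, average, and use \eqref{eq:stationary}. The result is
\begin{align}\label{eq:step with entropy}
\cE(\delta) \geq \cE\left(\frac{\delta}{2\ell}\right)+\Ent(\tau \mid z)-O(1).
\end{align}

Let $\rho$ be the residue of $\nu\overline{q}$ modulo $p\ell$. The point $z$ carries the same information as $p$ and $\rho \bmod p$. Given $p$, the point $\tau$ carries the same information as $\rho \bmod \ell$ and $b$, because $\ell \nmid \nu$. The chain rule therefore gives
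\begin{align*}
\Ent(\tau \mid z) = \Ent(b \mid p)+\Ent(\rho \mid p,b)-\Ent(z \mid p).
\end{align*}
Here $\Ent(z \mid p) \leq \Ex\log(p-1)$, while \eqref{eq:collision} shows that
\begin{align*}
\Ent(\rho \mid p,b) \geq \Ex\log\frac{(p-1)(\ell-1)}{1+\Delta_{p,b}} \geq \Ex\log(p-1)+\log(\ell-1)-\Delta(F).
\end{align*}
With Lemma \ref{lem:auxiliary prime} we find that $\Ent(\tau \mid z) \geq 2\log\ell-\log\log k-O(1)$. Inserting this into \eqref{eq:step with entropy} proves \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:iteration}
We have $P^2W \lesssim kt^2F_*$.
\end{lemma}
\begin{proof}
For $i \geq 0$ put $\delta_i = \frac{1}{4}(2\ell)^{-i}$ and $F_i = \delta_iP^2/(2k)$. If $F_0 = P^2/(8k)$ is less than $F_*$, the claim follows from $W \leq t^2$.

Otherwise, let $L$ be the largest index with $F_L \geq F_*$. Then $L \leq 1/\eta$ and $F_L<2\ell F_*$. Apply \eqref{eq:step} at $\delta_0,\ldots,\delta_{L-1}$, and then \eqref{eq:base} at $\delta_L$. Since $(2\ell)^L = F_0/F_L$, we obtain
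\begin{align*}
\cE(1/4) \geq 2\log\frac{F_0}{F_L}+\log\frac{WF_L}{tP}-O(\log\log k).
\end{align*}
Comparison with Lemma \ref{lem:top scale} gives $F_0^2W/(tPF_L) \lesssim tP/k$. This rearranges to $P^2W \lesssim kt^2F_L$, and $F_L \lesssim F_*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:intersections}}

It remains to insert the two values of $F_*$.

\begin{proof}[Proof of Proposition \ref{prop:intersections} assuming Proposition \ref{prop:equidistribution}]
Recall that $tY \leq 2W$. If $W^7<\ell^{32}P^7t^6$, then $tY^7 \lesssim P^7$. Otherwise we are in case (1) of Proposition \ref{prop:equidistribution}, and the eighth power of Lemma \ref{lem:iteration} reads
\begin{align*}
P^{16}W^8 \lesssim k^8t^{16} \cdot P^9t^6W^{-7}.
\end{align*}
Since $t \leq P$, this gives $W^{15} \lesssim k^8t^{15}$, and so $Y \lesssim k^{8/15}$.

Under GRH we use case (2). Lemma \ref{lem:iteration} then gives $W^2 \lesssim kt^3/P \leq kt^2$, and so $Y \lesssim k^{1/2}$.
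\end{proof}

\section{Proof of Proposition \ref{prop:equidistribution}}\label{sec:characters}

\subsection{Ancillary results}

Fix $F$ with $\ell^4 \leq F \leq P$. For a Dirichlet character $\chi$, put
\begin{align*}
s(\chi) = \frac{1}{|\mathcal{N}_F|}\sum_{\nu \in \mathcal{N}_F}\chi(\nu).
\end{align*}
For $p \in \cP$, let $M_p$ be the sum of $|s(\chi)|^{16}$ over the characters modulo $p\ell$ whose conductor is divisible by $p$. We bound these moments by the familiar method of applying the large sieve to a power of a short sum.

\begin{lemma}\label{lem:moment}
We have
\begin{align*}
\sum_{p \in \cP}M_p \ll \ell^2\left(\frac{P^2}{F^8}+1\right)(\log k)^{63}.
\end{align*}
\end{lemma}
\begin{proof}
The large sieve \cite[Theorem 7.13]{IK} gives
\begin{align*}
\sum_{r \leq Q}\ \sum_{\substack{\chi \bmod r \\ \chi \text{ primitive}}}\Big|\sum_{u \leq U}c_u\chi(u)\Big|^2 \leq (Q^2+U)\sum_{u \leq U}|c_u|^2
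\end{align*}
for all complex numbers $c_u$. Every element of $\mathcal{N}_F$ is coprime to $p\ell$, so $s(\chi)$ is unchanged when $\chi$ is replaced by the primitive character inducing it. The primitive characters that arise in $\sum_pM_p$ are distinct, and their conductors are at most $2P\ell$.

Take $Q=2P\ell$ and $U=F^8$, and let $c_u$ be the number of ways to write $u$ as an ordered product of eight elements of $\mathcal{N}_F$. The mean square estimate for the eightfold divisor function gives $\sum_uc_u^2 \ll F^8(\log k)^{63}$. We conclude by dividing by $|\mathcal{N}_F|^{16} \gg F^{16}$.
\end{proof}

We use GRH only through the standard consequence that, for every $\varepsilon>0$, every nonprincipal character $\chi$ modulo $r$, and every $U \geq 1$,
\begin{align}\label{eq:GRH}
\sum_{u \leq U}\chi(u) \ll_\varepsilon U^{1/2}r^\varepsilon.
\end{align}

\subsection{The proof of Proposition \ref{prop:equidistribution}}

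We now expand $\Delta(F)$ in characters.

\begin{proof}[Proof of Proposition \ref{prop:equidistribution}]
For each value $(p,b)$ of positive probability, let $\cQ_{p,b}$ be the set of $q$ such that $(p,q) \in \mathcal{G}$ and the common point is congruent to $b$ modulo $\ell$. There are at most $t\ell$ such values, and $(p,b)$ has probability $|\cQ_{p,b}|/W$. For a character $\chi$ modulo $p\ell$, put
\begin{align*}
\beta_{p,b}(\chi) = \Big|\frac{1}{|\cQ_{p,b}|}\sum_{q \in \cQ_{p,b}}\chi(q)\Big|^2 \leq 1.
\end{align*}
The elements of $\cQ_{p,b}$ are coprime to $p\ell$. They are distinct modulo $p$, since they lie in $(P,2P]$. Orthogonality of characters and the independence of $\nu$ give
\begin{align}\label{eq:parseval}
\Delta_{p,b} = \sum_{\chi \neq \chi_0}\beta_{p,b}(\chi)|s(\chi)|^2, \qquad \sum_\chi\beta_{p,b}(\chi) = \frac{\varphi(p\ell)}{|\cQ_{p,b}|} \leq \frac{2P\ell}{|\cQ_{p,b}|}.
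\end{align}

Consider case (1). There are fewer than $\ell$ characters of conductor $\ell$, and each has $s(\chi) \ll \ell/F$. They contribute $O(\ell^3/F^2) = O(\ell^{-5})$ to $\Delta_{p,b}$. For the other nonprincipal characters we use H\"older's inequality and $\beta_{p,b}^{8/7} \leq \beta_{p,b}$. This yields
\begin{align*}
\Delta_{p,b} \ll \left(\frac{P\ell}{|\cQ_{p,b}|}\right)^{7/8}M_p^{1/8}+\ell^{-5}.
\end{align*}
We average over $(p,b)$ and use H\"older's inequality again:
\begin{align*}
\Delta(F) &\ll \frac{(P\ell)^{7/8}}{W}\sum_{p,b}|\cQ_{p,b}|^{1/8}M_p^{1/8}+\ell^{-5} \\
&\leq \frac{(P\ell)^{7/8}}{W}\,W^{1/8}\Big(\ell\sum_{p \in \cP}M_p\Big)^{1/8}(t\ell)^{3/4}+\ell^{-5}.
\end{align*}
By Lemma \ref{lem:moment},
\begin{align*}
\Delta(F) \ll \ell^2(\log k)^8\left(\frac{P^9t^6}{W^7F^8}+\frac{P^7t^6}{W^7}\right)^{1/8}+\ell^{-5}.
\end{align*}
Both fractions are at most $\ell^{-32}$ by hypothesis. Hence $\Delta(F) \ll \ell^{-2}(\log k)^8$, and so $\Delta(F) \leq 1/\ell$ for large $k$.

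In case (2), the bound \eqref{eq:GRH} gives $|s(\chi)|^2 \ll \ell/F$ for every nonprincipal $\chi$ modulo $p\ell$. By \eqref{eq:parseval},
\begin{align*}
\Delta(F) \ll \frac{\ell}{F}\sum_{p,b}\frac{P\ell}{W} \leq \frac{\ell^3tP}{WF} \leq \ell^{-2}.
\end{align*}
Once more $\Delta(F) \leq 1/\ell$ for large $k$.
\end{proof}

\end{document}
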